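# Convexity and local cones of momentum maps without properness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sjamaar showed that the Kirwan set of a proper momentum map is convex, that it agrees near each of its points with a local momentum cone, and that its vertices satisfy an isotropy condition. We prove these statements for every irreducible Hamiltonian Kähler space on which the complexified group acts. The momentum map need not be proper and the space may be singular. This removes the regularity hypothesis from the convexity theorem of Heinzner and Huckleberry. We also show that the fibres over the relative interior are connected. The method gives nonabelian convexity for real reductive groups on invariant real-analytic submanifolds of arbitrary Kähler manifolds.

## 1. Introduction

Let $K$ be a compact connected Lie group with maximal torus $T$ and closed Weyl chamber $\mathfrak t_+^*$. For a Hamiltonian $K$-space $M$ with momentum map $\Phi$, let $\psi(m)$ be the point where $K\Phi(m)$ meets $\mathfrak t_+^*$. Put $\Delta(M)=\psi(M)=\Phi(M)\cap\mathfrak t_+^*$.

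### Known results

Let $m$ be a point of a Hamiltonian manifold with $\mu=\Phi(m)\in\mathfrak t_+^*$. Sjamaar [Sj] attaches to $m$ a *local momentum cone* $\Delta_m$. This is a translate by $\mu$ of a rational polyhedral cone, computed from $K_\mu$, $K_m$ and the symplectic slice at $m$.

His main theorem [Sj, Theorem 6.7] sharpens Kirwan's convexity theorem [Kir]. If $M$ is connected and $\Phi$ is **proper**, then $\Delta(M)=\bigcap_m\Delta_m$, the set $\Delta(M)$ agrees with $\Delta_m$ near $\mu$, and over a vertex $\mu$ one has
$$K_\mu=[K_\mu,K_\mu]\,K_m. \tag{V}$$
He remarks that properness and smoothness are not always necessary, and proves convexity for affine varieties [Sj, Theorem 4.9]. The extensions in [HNP, LMTW, BK] keep some form of properness.

Without properness, the most general theorem I know is due to Heinzner and Huckleberry [HH1]. It gives convexity for Kähler spaces with a *regular* holomorphic action of $K^{\mathbb C}$. In Knop's formulation [Kn, proof of Theorem 4.2], an action is regular if every orbit has an open dense neighbourhood which is the equivariant, locally biholomorphic image of an irreducible space that has a closed equivariant embedding into an algebraic $K^{\mathbb C}$-variety. Algebraic actions and actions on Stein spaces are regular. For regular actions on manifolds the fibres of $\Phi$ are connected, and Knop deduces that $\psi$ is open onto its image and that Sjamaar's cones describe $\Delta(M)$ locally. For tori, [HH1] also proves convexity of the image of the set of orbits of maximal dimension.

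For gradient maps of real reductive groups, convexity is known for fixed sets of anti-symplectic involutions [OS] and for certain compact Lagrangian submanifolds [Wi]. It is also known for irreducible semialgebraic subsets of projective space with the Fubini–Study metric [HSc]. For abelian groups it is known for compact real-analytic submanifolds of projective space [BG]. The problem for general Kähler manifolds is raised in [HSc]. For compact invariant submanifolds it is recorded as open in [HZ], even for abelian groups.

### New results

By a *Kähler $K$-space* we mean a reduced, second countable complex space $X$ equipped with:

- a holomorphic action of $K^{\mathbb C}$;
- a $K$-invariant Kähler structure $\omega$ with smooth local potentials;
- a smooth equivariant map $\Phi:X\to\mathfrak k^*$ which is a momentum map on every $K$-stable complex submanifold.

We assume nothing about properness, algebraicity, or completeness of the metric.

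**Theorem A.** *Let $X$ be an irreducible Kähler $K$-space, and put $\Delta=\Delta(X)$.*

1. *$\Delta$ is convex and open in its closure, and the map $\psi:X\to\Delta$ is open.*
2. *For each $\mu\in\Delta$ there is a rational convex polyhedral cone $C_\mu$ such that $\Delta$ is a neighbourhood of $\mu$ in $\mu+C_\mu$. At every smooth point $m\in\Phi^{-1}(\mu)$ one has $\Delta_m=\mu+C_\mu$.*
3. *If $\mu$ is an extreme point of $\Delta$, then (V) holds at every $m\in\Phi^{-1}(\mu)$.*
4. *There is a Borel subgroup $B\subset K^{\mathbb C}$ such that $\Phi(Bx)$ contains the relative interior of $\Delta$ for all $x\in X_{\rm reg}$ outside a locally pluripolar set.*
5. *The fibre $\Phi^{-1}(\lambda)$ is connected for every $\lambda$ in the relative interior of $\Delta$.*

Combining this with Sjamaar's theorem gives a statement that contains both the smooth Kähler case and the proper symplectic case.

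**Theorem B.** *Let $M=X\times M_0$ with the diagonal action. Here $X$ is a connected smooth Kähler $K$-space and $M_0$ is a connected Hamiltonian $K$-manifold with proper momentum map. Either factor may be a point.*

*Then $\Delta(M)$ is convex, and it is a neighbourhood of $\Phi(m)$ in $\Delta_m$ for each $m\in\Phi^{-1}(\mathfrak t_+^*)$. Condition (V) holds over its extreme points. The formula $\Delta(M)=\bigcap_m\Delta_m$ holds if and only if $\Delta(M)$ is closed.*

For the real version, let $U$ be a compact connected Lie group. A closed subgroup $G\subset U^{\mathbb C}$ is *compatible* if $G=K\exp\mathfrak p$, where $K=G\cap U$ and $\mathfrak p=\mathfrak g\cap i\mathfrak u$. The *gradient map* $\Phi$ is the $\mathfrak p$-component of the $U$-momentum map. One defines $\psi$ and $\Delta$ using a closed Weyl chamber $\mathfrak a_+$ of a maximal abelian subspace $\mathfrak a\subset\mathfrak p$.

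**Theorem C.** *Let $X$ be a smooth Kähler $U$-space and $G\subset U^{\mathbb C}$ a connected compatible subgroup. Let $Y\subset X$ be a $G$-stable set which is the image of a connected real-analytic manifold under a real-analytic map.*

1. *The closure of $\Delta(Y)$ is convex. In particular, $\Delta(\overline{Gx})$ is convex for every compact orbit closure.*
2. *If $Y$ is locally closed, for instance a submanifold, then $\Delta(Y)$ is convex and open in its closure, and $\psi:Y\to\Delta(Y)$ is open.*

This answers the question in [HZ] for real-analytic submanifolds, for all connected $G$ and without compactness. It does not settle the case of compact $C^\infty$ submanifolds.

### Sharpness

*The complexified action is needed.* For any connected open set $\Omega\subset\mathfrak t^*$, the Kähler manifold $T\times\Omega\subset T^*T\cong T^{\mathbb C}$ has momentum image $\Omega$.

*Global polyhedrality can fail.* On $(\mathbb C^*)^n$ take the potential $(1+\sum_j\log^2|z_j|)^{1/2}$. Then $\Delta$ is an open ball, while every $\Delta_m$ equals $\mathfrak t^*$.

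*Boundary fibres can be disconnected.* Let $SU(2)$ act on the first factor of $X=(\mathbb C^2\times\mathbb C)\setminus(\{0\}\times\mathbb R)$. The zero fibre is $\{0\}\times(\mathbb C\setminus\mathbb R)$. So this action is not regular, and the usual route to convexity through connectedness of all fibres is unavailable.

*Analyticity is needed in Theorem C when $Y$ is noncompact.* Let $\theta$ be a smooth function vanishing exactly on $(-\infty,0]$. Consider the smooth submanifold
$$Y=\{([1:a:b:\theta(s)a^3:\theta(-s)b^3],s):a,b>0,\ s\in\mathbb R\}\subset\mathbb P^4\times\mathbb C.$$
It is stable under the evident action of $\mathbb R_{>0}^2$. Up to normalization, $\overline{\Delta(Y)}$ is the union of the triangles with vertices $0,(3,0),(0,1)$ and $0,(1,0),(0,3)$. This union is not convex.

### Method

For each $\lambda$ in the chamber we consider the infimum $u_\lambda(x)$ of a shifted Kempf–Ness function. It is concave in $\lambda$ and, up to a local Kähler potential, plurisubharmonic in $x$. Hence it is either identically $-\infty$ or finite almost everywhere. This dichotomy replaces density of the semistable set, which fails in our generality. A trapping lemma and an attainment lemma then turn finiteness of $u_\lambda$ into solutions of $\Phi(x)=\lambda$.

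Several ingredients come from earlier work. The shifting trick is classical, and Borel orbits appear in this context in [GS]. The description of the shift by Busemann functions that depend linearly on a chamber parameter is used in [KLM, Hi]. Plurisubharmonic potentials are central to [HH1]. Lemma 3.2 is a form of the minimum principle of Kiselman [Kis] and Loeb [Lo]. The passage to a real locus in Proposition 3.3 is in the spirit of [OS].

## 2. Preliminaries

We treat Theorems A and C together. Let $X$ be a Kähler $U$-space. Using an invariant inner product, regard its momentum map as a map $\hat\Phi:X\to i\mathfrak u$ with $\operatorname{grad}\langle\hat\Phi,\xi\rangle=\xi_X$ for $\xi\in i\mathfrak u$. Let $G=K\exp\mathfrak p$ be connected and compatible, and let $\Phi$ be the $\mathfrak p$-component of $\hat\Phi$. There are two cases.

- **Complex case:** $K=U$, $G=U^{\mathbb C}$, $\mathfrak a=i\mathfrak t$, $\mathfrak a_+=\mathfrak t_+^*$, and $Y=X$ is irreducible.
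- **Real case:** $X$ is smooth, and $G$ and $Y$ are as in Theorem C.

The *strata* of $X$ are the invariant manifolds $X_{\rm reg}$, $(X_{\rm sing})_{\rm reg}$, and so on. Computations along an orbit take place in one stratum.

### Two quoted theorems

**(Q) Quotient theorem.** In a Kähler $U$-space, the set $X^{ss}=\{x:\overline{Gx}\cap\Phi^{-1}(0)\ne\emptyset\}$ is open. The projection $\Phi^{-1}(0)\to\Phi^{-1}(0)/K$ extends to a continuous $G$-invariant map $\pi:X^{ss}\to\Phi^{-1}(0)/K$.

For $G=U^{\mathbb C}$ see [HL, HH2]. For compatible $G$ and smooth $X$ this is due to Heinzner–Schwarz and Heinzner–Stötzel; see [HSS, §3]. No properness is required.

**(L) Sjamaar's local theorem** [Sj, Theorems 6.5 and 4.25]. Let $m$ be a point of any Hamiltonian $K$-manifold, with $\mu=\Phi(m)\in\mathfrak t_+^*$.

- **(L1)** The map $\psi$ sends every sufficiently small invariant neighbourhood of $m$ onto a neighbourhood of $\mu$ in $\Delta_m$.
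- **(L2)** The cone $\Delta_m$ is constant on each connected component of $\Phi^{-1}(\mu)$.
- **(L3)** If $\Delta_m$ contains no line, then (V) holds.

### Kempf–Ness functions

Define a smooth function on $X\times U^{\mathbb C}$ by
$$\Psi(x,k\exp\xi)=\int_0^1\langle\hat\Phi(\exp(t\xi)x),\xi\rangle\,dt\qquad(k\in U,\ \xi\in i\mathfrak u).$$
We use the following standard identities [Mu, GRS]. They concern one orbit at a time and do not involve compactness. For $\eta\in\mathfrak g$ and $\xi\in\mathfrak p$,
$$\Psi(x,gg')=\Psi(g'x,g)+\Psi(x,g'), \tag{1}$$
$$\tfrac{d}{dt}\big|_0\Psi(x,\exp(t\eta)g)=\langle\Phi(gx),\eta_{\mathfrak p}\rangle,\qquad
\tfrac{d^2}{dt^2}\big|_0\Psi(x,\exp(t\xi)g)=|\xi_X(gx)|^2. \tag{2}$$

The space $S=K\backslash G$, with base point $o=K$, is a Hadamard manifold on which $G$ acts isometrically from the right. Its geodesics are the curves $K\exp(t\xi)g$ with $\xi\in\mathfrak p$. By (2), $\Psi(x,\cdot)$ is a convex function on $S$.

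Let $G=KAN$ be the Iwasawa decomposition in which $N$ corresponds to the *negative* roots. Put $R=AN$ and $h(kan)=\log a$. We identify $S$ with $R$ when convenient.

For $\lambda\in\mathfrak a_+$ let $O_\lambda=U\cdot(-\lambda)$. This is a Kähler $U$-space whose momentum map is the inclusion. The stabilizer of $-\lambda$ in $\mathfrak u^{\mathbb C}$ is the sum of the nonpositive eigenspaces of $\operatorname{ad}\lambda$, so $R$ fixes $-\lambda$. The vector field of $\xi\in\mathfrak p$ vanishes at $-\lambda$ exactly when $[\xi,\lambda]=0$.

By (1), the Kempf–Ness function of the point $-\lambda$ is a homomorphism on $R$. By (2) it equals $-\langle\lambda,h(\cdot)\rangle$. Thus the Kempf–Ness function of $(x,-\lambda)\in X\times O_\lambda$ and its infimum are
$$f_{x,\lambda}(g)=\Psi(x,g)-\langle\lambda,h(g)\rangle,\qquad u_\lambda(x)=\inf_{g\in G}f_{x,\lambda}(g)\in[-\infty,0].$$
The function $f_{x,\lambda}$ is convex on $S$, vanishes at $o$, and is affine in $\lambda$. So $u_\lambda(x)$ is concave in $\lambda$. It is also upper semicontinuous in $x$.

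For $r\in R$ and $\eta\in\mathfrak g$, equations (1) and (2) give
$$\tfrac{d}{dt}\big|_0f_{x,\lambda}(\exp(t\eta)r)=\langle\Phi(rx)-\lambda,\eta_{\mathfrak p}\rangle,\qquad |\nabla f_{x,\lambda}(r)|=|\Phi(rx)-\lambda|, \tag{3}$$
$$u_\lambda(rx)=u_\lambda(x)-f_{x,\lambda}(r). \tag{4}$$
In particular, $\lambda\in\Phi(Rx)$ if and only if $f_{x,\lambda}$ attains its infimum.

We record three elementary facts about $f=f_{x,\lambda}$.

**(F1)** Let $r(t)\in R$ be the negative gradient trajectory of $f$ with $r(0)=e$. It exists for all $t\ge0$, and $f(r(t))\le0$. The quantity $|\Phi(r(t)x)-\lambda|$ is nonincreasing, and it tends to $0$ if $u_\lambda(x)>-\infty$.

Indeed, $\frac d{dt}|\nabla f|^2=-2\operatorname{Hess}f(\nabla f,\nabla f)\le0$, the space $S$ is complete, and $\int_0^\infty|\nabla f|^2dt\le-u_\lambda(x)$.

**(F2)** Let $\xi\in\mathfrak p$. If $u_\lambda(x)>-\infty$, $\xi_X(x)=0$ and $[\xi,\lambda]=0$, then $f(g\exp t\xi)=f(g)$ for all $g$ and $t$.

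Indeed, (1) gives $f(g\exp t\xi)=f(g)+f(\exp t\xi)$. The last term is linear in $t$ and bounded below, so it vanishes.

**(F3)** Suppose $\xi_n\in\mathfrak p$ satisfy $f(\exp\xi_n)\le0$, $|\xi_n|\to\infty$ and $\xi_n/|\xi_n|\to\xi$. Then $f(\exp t\xi)\le0$ for all $t\ge0$. This follows from convexity and continuity.

## 3. The finiteness dichotomy

Write $d^cF=-dF\circ J$, so that $dd^c=2i\partial\bar\partial$.

**Lemma 3.1.** *Define $a,p:X_{\rm reg}\times U^{\mathbb C}\to X_{\rm reg}$ by $a(x,g)=gx$ and $p(x,g)=x$. Then $dd^c\Psi=a^*\omega-p^*\omega$.*

*Proof.* The form $\Theta=a^*\omega-dd^c\Psi$ is closed and of type $(1,1)$. For $\kappa\in\mathfrak u$, let $\tilde\kappa$ generate left multiplication by $\exp t\kappa$ on the second factor. This flow preserves $\Psi$ and $J$. By (2) for the group $U^{\mathbb C}$, we have $\iota_{\tilde\kappa}d^c\Psi=-a^*\langle\hat\Phi,i\kappa\rangle$. Cartan's formula gives
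$$\iota_{\tilde\kappa}dd^c\Psi=a^*d\langle\hat\Phi,i\kappa\rangle=a^*\iota_{\kappa_X}\omega=\iota_{\tilde\kappa}a^*\omega.$$
So $\iota_{\tilde\kappa}\Theta=0$. Since $\Theta$ has type $(1,1)$, also $\iota_{J\tilde\kappa}\Theta=0$. These vector fields span the tangent spaces to the connected fibres of $p$, so $\Theta$ is a pullback under $p$. On $X_{\rm reg}\times\{e\}$ we have $\Psi=0$, and hence $\Theta=p^*\omega$. ∎

**Lemma 3.2.** *Let $\mathfrak h\subset\mathfrak u$ be a subalgebra and put $v(x)=\inf_{\xi\in i\mathfrak h}\Psi(x,\exp\xi)$. Let $j:W\to X$ be a holomorphic map from a connected complex manifold, with image meeting $X_{\rm reg}$. Then either $v\circ j\equiv-\infty$, or near each point $v\circ j$ is the sum of a smooth function and a plurisubharmonic function that is not identically $-\infty$.*

*Proof.* Work on a small ball in $W$ whose image lies in the domain of a potential $\varphi$ with $dd^c\varphi=\omega$. Put
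$$F(w,g)=\varphi(j(w))+\Psi(j(w),g).$$
This function is smooth. By Lemma 3.1, $dd^cF\ge0$ on a dense open set, hence everywhere.

Let $H\subset U^{\mathbb C}$ be the connected Lie subgroup with Lie algebra $\mathfrak h+i\mathfrak h$. Its orbit through the base point of $U\backslash U^{\mathbb C}$ is the closed totally geodesic submanifold $S_H=\{U\exp\xi:\xi\in i\mathfrak h\}$. We claim that $\inf_{S_H}F(w,\cdot)$ is plurisubharmonic or identically $-\infty$. It is upper semicontinuous, so we may restrict $w$ to a disc in a complex line.

Choose a faithful unitary representation of $U$ and set $\rho(g)=\|g\|^2+\|g^{-1}\|^2$, using Hilbert–Schmidt norms. The function $\rho$ is plurisubharmonic and left $U$-invariant. On $U\backslash U^{\mathbb C}$ it has positive definite Hessian and grows exponentially with distance.

For $\varepsilon>0$ put $F_\varepsilon=F+\varepsilon\rho$. Since $F(w,\cdot)$ is convex, $F_\varepsilon(w,\cdot)$ has a unique critical point $s(w)$ on $S_H$, and it is a nondegenerate minimum. By the implicit function theorem, $s(w)$ and $v_\varepsilon(w)=F_\varepsilon(w,s(w))$ are smooth.

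Fix a point of the disc, say $w=0$, and write $s(0)=Ug_0$ with $g_0\in H$. After right translation by $g_0^{-1}$, the derivative of $s$ at $0$ is a real-linear map $\ell:\mathbb C\to i\mathfrak h$. Put
$$\eta=\ell(1)-i\ell(i),\qquad g(w)=\exp(w\eta)g_0.$$
The $i\mathfrak h$-component of $w\eta$ is $\ell(w)$. So $Ug(w)$ and $s(w)$ are points of $S_H$ at distance $O(|w|^2)$. Because $s(w)$ is critical,
$$F_\varepsilon(w,g(w))-v_\varepsilon(w)=O(|w|^4).$$
The first term is subharmonic, since $g(w)$ is holomorphic. Hence the Laplacian of $v_\varepsilon$ at $0$ is nonnegative.

Thus each $v_\varepsilon$ is subharmonic. As $\varepsilon\downarrow0$ these functions decrease to $\inf_{S_H}F(w,\cdot)=(\varphi+v)(j(w))$. This proves the claim. It follows that the set of points near which $v\circ j\equiv-\infty$ is open and closed in $W$, which proves the lemma. ∎

Define
$$D=\{\lambda\in\mathfrak a_+:u_\lambda(y)>-\infty\text{ for some }y\in Y\}.$$

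**Proposition 3.3.** *If $\lambda_1,\dots,\lambda_k\in D$, then the set where all the $u_{\lambda_i}$ are finite is dense in $Y$. In the complex case, $\{u_\lambda=-\infty\}\cap X_{\rm reg}$ is locally pluripolar for each $\lambda\in D$.*

*Proof. Complex case.* Let $j:W\to X$ be a resolution of singularities. It is surjective, and $W$ is connected. Apply Lemma 3.2 with $\mathfrak h=\mathfrak u$ to the map $w\mapsto(j(w),-\lambda)\in X\times O_\lambda$. For $\lambda\in D$ it shows that $\{u_\lambda\circ j=-\infty\}$ is locally pluripolar, and so has measure zero. Both assertions follow.

*Real case.* Write $Y=j(W)$ with $W$ connected and $j$ real-analytic. Fix $\lambda$ and put $Z=X\times O_\lambda$. Let $\bar Z$ be $Z$ with the opposite complex structure, Kähler form and momentum map. Then $Z\times\bar Z$ is a Kähler $(U\times U)$-space. Consider the subalgebra
$$\mathfrak h=\{(\kappa+i\xi,\ \kappa-i\xi):\kappa\in\mathfrak k,\ \xi\in\mathfrak p\}\subset\mathfrak u\times\mathfrak u.$$
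The elements of $i\mathfrak h$ are the pairs $(\xi+i\kappa,-\xi+i\kappa)$. At the exponential of such a pair, the Kempf–Ness function of $(z,z)$ equals
$$\Psi(z,\exp(\xi+i\kappa))+\Psi(z,\exp(\xi-i\kappa)),$$
where $\Psi$ now refers to $Z$.

This convex function on $S_H$ is invariant under $\kappa\mapsto-\kappa$. That involution is an isometry: it is the exchange of the two factors followed by the geodesic symmetry at the base point. The midpoint of a point and its image is fixed, so the infimum may be taken over the fixed set $\kappa=0$. Therefore
$$v(z,z)=2u_\lambda(x)\qquad\text{for }z=(x,-\lambda).$$

In an analytic chart of $W$, extend $j$ holomorphically from a small ball in $\mathbb R^n$ to the corresponding ball in $\mathbb C^n$. Apply Lemma 3.2 to the holomorphic map
$$w\mapsto\bigl((j(w),-\lambda),(j(\bar w),-\lambda)\bigr)\in Z\times\bar Z.$$
Up to a smooth function, $2u_\lambda\circ j$ is locally the restriction to $\mathbb R^n$ of a function that is plurisubharmonic or identically $-\infty$.

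Nonempty open subsets of $\mathbb R^n$ are not pluripolar in $\mathbb C^n$. So the set of points of $W$ near which $u_\lambda\circ j\equiv-\infty$ is open and closed. For $\lambda\in D$ it is empty, and none of the local extensions is identically $-\infty$. The sum of the extensions for $\lambda_1,\dots,\lambda_k$ is then plurisubharmonic and not identically $-\infty$. It is therefore finite on a dense subset of the real ball. ∎

## 4. Convexity and openness

Write $\Delta=\Delta(Y)$. By Proposition 3.3 and concavity of $u_\lambda$ in $\lambda$, the set $D$ is convex.

If $\Phi(m)=\mu\in\mathfrak a_+$, then $o$ is a critical point of $f_{m,\mu}$, so $u_\mu(m)=0$. If $u_\lambda(x)>-\infty$, then $\psi(r(t)x)\to\lambda$ by (F1). Hence
$$\Delta\subset D\subset\bar\Delta. \tag{5}$$
So $\bar\Delta=\bar D$ is convex. When $\bar Y$ is compact, $\Delta(\bar Y)=\bar\Delta$. This proves **Theorem C(1)**.

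From now on $Y$ is locally closed, and hence locally compact. Neighbourhoods and boundaries are taken in $Y$.

**Lemma 4.1 (trapping).** *Let $m\in Y$ with $\mu=\Phi(m)\in\mathfrak a_+$, and let $C$ be a compact $K$-stable neighbourhood of $m$. There are $\varepsilon>0$ and a neighbourhood $V$ of $m$ with the following property. If $x\in V$, $\lambda\in\mathfrak a_+$ and $|\lambda-\mu|<\varepsilon$, then the path $r(t)x$ of (F1) stays in $C$.*

*Proof.* We claim that for small $V$ and $\varepsilon$,
$$RV\cap\partial C\cap\{|\Phi-\mu|\le3\varepsilon\}=\emptyset. \tag{6}$$
Otherwise, by compactness of $\partial C$, there are $x_n\to m$ and $r_n\in R$ with $r_nx_n\to y\in\partial C$ and $\Phi(y)=\mu$. In $X\times O_\mu$ we then have
$$(x_n,-\mu)\to(m,-\mu),\qquad r_n(x_n,-\mu)=(r_nx_n,-\mu)\to(y,-\mu).$$
Both limits lie in the zero fibre. By (Q) they have the same image under $\pi$, so $y\in Km$. But $Km$ lies in the interior of $C$. This proves (6).

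Shrink $V$ so that it lies in the interior of $C$ and $|\Phi-\mu|<\varepsilon$ on $V$. By (F1),
$$|\Phi(r(t)x)-\mu|\le|\Phi(x)-\lambda|+|\lambda-\mu|<3\varepsilon.$$
By (6), the path never meets $\partial C$. ∎

**Lemma 4.2 (attainment).** *Let $\mu\ne\nu$ be points of $\mathfrak a_+$. Suppose that $u_\mu(y)$ and $u_\nu(y)$ are finite, and that $\lambda_0=\Phi(y)$ lies in the open segment $(\mu,\nu)$. Then $(\mu,\nu)\subset\Phi(Ry)$.*

*Proof.* Let $\lambda\in(\mu,\nu)$, and suppose that $f=f_{y,\lambda}$ has no minimum. Then $-\infty<\inf f<0$.

Let $s_n=K\exp(t_n\xi_n)$, with $|\xi_n|=1$ and $t_n\ge0$, be a point nearest to $o$ in the closed set $\{f\le\inf f+1/n\}$. Then $t_n\to\infty$, since a limit point of the $s_n$ would be a minimum. Pass to a subsequence with $\xi_n\to\xi$. By (F3), $f\le0$ on the ray $K\exp t\xi$, $t\ge0$.

The function $f$ is a combination with positive coefficients of $f_{y,\mu}$ and $f_{y,\nu}$, and these are bounded below. So both are bounded on the ray, and hence so is $f_{y,\lambda_0}$. The function $f_{y,\lambda_0}$ is convex and has a critical point at $o$. It is therefore constant on the ray.

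The second formula in (2), applied to $X\times O_{\lambda_0}$, now gives $\xi_X(y)=0$ and $[\xi,\lambda_0]=0$. The points $\lambda$ and $\lambda_0$ lie in the same open face of $\mathfrak a_+$, so $[\xi,\lambda]=0$ as well.

By (F2), $f(s_n\exp(-\xi))=f(s_n)$. However, for large $n$,
$$d(o,s_n\exp(-\xi))=d(K\exp\xi,s_n)\le d(K\exp\xi,K\exp\xi_n)+t_n-1<t_n.$$
This contradicts the choice of $s_n$. So $f$ has a minimum, and $\lambda\in\Phi(Ry)$ by (3). ∎

**Proof of Theorems A(1) and C(2).** Take $m,\mu,C,V,\varepsilon$ as in Lemma 4.1.

*Openness.* Let $\lambda\in D$ with $|\lambda-\mu|<\varepsilon$. By Proposition 3.3 there is $x\in V$ with $u_\lambda(x)>-\infty$. The path $r(t)x$ stays in $C$, and by (F1) its limit points as $t\to\infty$ lie in $\Phi^{-1}(\lambda)$. So $\lambda\in\psi(C)$. Since $\psi(C)$ is compact, (5) gives
$$\bar\Delta\cap\{|\lambda-\mu|<\varepsilon\}\subset\psi(C). \tag{7}$$
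Thus $\Delta$ is open in $\bar\Delta$. The map $\psi$ is $K$-invariant, and every $K$-stable neighbourhood of $m$ contains such a $C$. So (7) also shows that $\psi:Y\to\Delta$ is open.

*Convexity.* Let $\nu\in\Delta$ with $\nu\ne\mu$. Choose $0<s<1$ such that $\lambda_0=(1-s)\mu+s\nu$ is within $\varepsilon$ of $\mu$. By Proposition 3.3, the upper semicontinuous function
$$\phi=(1-s)u_\mu+su_\nu$$
is finite at some $x\in V$. Then $u_{\lambda_0}(x)\ge\phi(x)$ is finite too.

Let $r(t)$ be the trajectory of $f_{x,\lambda_0}$. Since $f_{x,\lambda}$ is affine in $\lambda$, equation (4) gives
$$\phi(r(t)x)=\phi(x)-f_{x,\lambda_0}(r(t))\ge\phi(x).$$
By Lemma 4.1, $r(t)x$ has a limit point $y\in C$ as $t\to\infty$. We have $\Phi(y)=\lambda_0$ by (F1), and $\phi(y)\ge\phi(x)$ by upper semicontinuity. Hence $u_\mu(y)$ and $u_\nu(y)$ are finite. Lemma 4.2 gives $(\mu,\nu)\subset\Phi(Ry)\subset\Phi(Y)$. ∎

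## 5. Local cones and extreme points

In this section and the next we are in the complex case. Let $E$ be the affine hull of $\Delta$. Let $\sigma$ be the open face of $\mathfrak a_+$ containing the relative interior of $\Delta$. Then $\Delta\subset\bar\sigma$, so $\psi^{-1}(\sigma)$ is open in $X$. For $y\in X$ put
$$\mathfrak a_y=\{\xi\in\mathfrak a:\xi_X(y)=0\},\qquad E_y=\{\alpha\in\mathfrak a:\alpha-\Phi(y)\perp\mathfrak a_y\}.$$
The space $\mathfrak a_y$ is $i$ times the Lie algebra of the stabilizer $T_y$. So $E_y$ has rational direction.

**Lemma 5.1.** *Let $\xi\in\mathfrak a$. If $\lambda=\Phi(y)$ lies in $\sigma$ and maximizes $\langle\cdot,\xi\rangle$ on $\Delta$, then $\xi\in\mathfrak a_y$.*

*Proof.* Near $y$, the map $\Phi$ takes values in the submanifold $K\sigma\cong K/K_\lambda\times\sigma$ of $\mathfrak p$. The projection $K\sigma\to\sigma$ is smooth. Its derivative at $\lambda$ is the orthogonal projection to $\mathfrak a$, because $[\mathfrak k,\lambda]\perp\mathfrak a$. Therefore
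$$0=\tfrac d{dt}\big|_0\langle\psi(\exp(t\xi)y),\xi\rangle=\tfrac d{dt}\big|_0\langle\Phi(\exp(t\xi)y),\xi\rangle=|\xi_X(y)|^2.\qquad∎$$

**Lemma 5.2.** *Only finitely many subspaces $E_y$ occur as $y$ ranges over a compact set $C$.*

*Proof.* For $y$ near a point $y_0$, the slice theorem for compact groups gives $T_y\subset T_{y_0}$. By Cartan's linearization theorem, the germ of $X$ at $y_0$ embeds $T_{y_0}$-equivariantly in a representation. A representation of a compact abelian Lie group has finitely many stabilizers. So only finitely many subspaces $\mathfrak b=\mathfrak a_y$ occur on $C$.

For each such $\mathfrak b$, the fixed set $X^{\mathfrak b}$ is a closed analytic subset, and only finitely many of its irreducible components meet $C$. A connected dense open part of each component is a submanifold of one stratum. On it, $d\langle\Phi,\xi\rangle=0$ for $\xi\in\mathfrak b$. So these functions are constant on the component. ∎

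**Proof of Theorem A(2).** Let $m$ be a smooth point with $\Phi(m)\in\mathfrak a_+$. Openness of $\psi$ and (L1) show that $\Delta$ agrees with $\Delta_m$ near $\Phi(m)$. In particular, $E$ has rational direction.

Now let $\mu\in\Delta$ be arbitrary, and choose $C$ and $\varepsilon$ as in (7). Let $\lambda$ be a point of the boundary of $\bar\Delta$ in $E$, with $|\lambda-\mu|<\varepsilon$. Then $\lambda=\Phi(y)$ for some $y\in C$. There are two possibilities.

- If $\lambda\notin\sigma$, then $\lambda$ lies on a wall of the chamber that does not contain $E$.
- If $\lambda\in\sigma$, apply Lemma 5.1 to a supporting functional at $\lambda$ that is not constant on $E$. It shows that $E_y$, which contains $\lambda$, does not contain $E$.

By Lemma 5.2, the relative boundary near $\mu$ lies in finitely many hyperplanes of $E$ with rational directions. Take an open ball $\mathcal B\subset E$ about $\mu$, of radius less than $\varepsilon$, which meets only those hyperplanes that pass through $\mu$.

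Each component of the complement of the hyperplanes in $\mathcal B$ lies either inside or outside $\bar\Delta$. The convex set $\bar\Delta$ is the closure of its relative interior. So $\Delta\cap\mathcal B=\bar\Delta\cap\mathcal B$ is the closure in $\mathcal B$ of the union of the inside components. Hence
$$\Delta\cap\mathcal B=(\mu+C_\mu)\cap\mathcal B,$$
where $C_\mu$ is a finite union of rational polyhedral cones. Convexity of $\Delta$ implies that $C_\mu$ is convex, hence rational polyhedral, and that $\Delta\subset\mu+C_\mu$. ∎

**Proof of Theorem A(3).** Apply (L1) to the connected component through $m$ of the stratum containing $m$. The local cone of this manifold at $m$ is contained in $\Delta$ near $\mu$. Since $\mu$ is extreme, that cone contains no line. Now apply (L3). ∎

## 6. Generic orbits and connected fibres

Let $\mathfrak a_0\subset\mathfrak a$ be the orthogonal complement of the direction of $E$. Let $X^{\mathfrak a_0}$ be its fixed set.

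**Lemma 6.1.** *The set $X_{\rm reg}\setminus NX^{\mathfrak a_0}$ is locally pluripolar.*

*Proof.* We first show that $NX^{\mathfrak a_0}$ has interior points. In the nonempty open set $X_{\rm reg}\cap\psi^{-1}(\sigma)$, choose $y$ where the rank of $d\Phi$ is maximal. After translating by $K$ we may assume $\mu=\Phi(y)\in\sigma$.

By the constant rank theorem, $\Phi$ maps a neighbourhood of $y$ onto a submanifold $\Sigma\subset\mathfrak p$. Its tangent space at $\mu$ is $\mathfrak p_y^\perp$, where $\mathfrak p_y=\{\xi\in\mathfrak p:\xi_X(y)=0\}$.

By (3), the derivative at $e$ of the map $R\to\mathfrak p$, $r\mapsto\Phi(ry)$, is the Hessian of $f_{y,\mu}$ at its critical point $o$. By (2), this Hessian is semidefinite with kernel $\{\xi\in\mathfrak p_y:[\xi,\mu]=0\}$. This kernel is all of $\mathfrak p_y$, because $\mathfrak p_y=i\mathfrak k_y$ and $K_y\subset K_\mu$. So the image of the derivative is $\mathfrak p_y^\perp=T_\mu\Sigma$.

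By the implicit function theorem, for each $x$ near $y$ there is $r\in R$ with $\Phi(rx)=\mu$. Lemma 5.1 gives $rx\in X^{\mathfrak a_0}$. Since $A$ preserves $X^{\mathfrak a_0}$, we obtain $x\in NX^{\mathfrak a_0}$.

Next let $X'\subset X_{\rm reg}$ be the set where $\dim\mathfrak g_x$ takes its minimum value $d$. It is the complement of a proper analytic subset, so it is connected. The map $\gamma:X'\to\operatorname{Gr}_d(\mathfrak g)$, $x\mapsto\mathfrak g_x$, is holomorphic. By Chevalley's theorem the set
$$Q=\{\mathfrak s\in\operatorname{Gr}_d(\mathfrak g):\mathfrak s\supset\operatorname{Ad}(n)\mathfrak a_0\text{ for some }n\in N\}$$
is constructible. Moreover $\gamma^{-1}(Q)=X'\cap NX^{\mathfrak a_0}$.

Write $Q$ as a finite union of sets $Q_i\setminus Q_i'$, with $Q_i$ and $Q_i'$ Zariski closed. Since $\gamma^{-1}(Q)$ has interior points, some $\gamma^{-1}(Q_i\setminus Q_i')$ is somewhere dense. For this $i$ we have $\gamma^{-1}(Q_i)=X'$, while $\gamma^{-1}(Q_i')$ is a proper analytic subset. That subset contains $X'\setminus NX^{\mathfrak a_0}$. ∎

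**Lemma 6.2.** *Let $\lambda_1,\dots,\lambda_k\in\Delta$ affinely span $E$, and let $\lambda$ be a convex combination of them with all coefficients positive. If $x\in X^{\mathfrak a_0}$ and all $u_{\lambda_i}(x)$ are finite, then $\lambda\in\Phi(Rx)$.*

*Proof.* Let $L$ be the centralizer of $\mathfrak a_0$ in $G$. It is a Levi subgroup, with $L=(K\cap L)A(N\cap L)$. Write $\mathfrak l\cap\mathfrak p=\mathfrak a_0\oplus\mathfrak q$ as an orthogonal sum. We need two facts about $h$.

First, $h(\exp\xi)\perp\mathfrak a_0$ for $\xi\in\mathfrak q$. Indeed, each $\alpha\in\mathfrak a_0$ is central in $\mathfrak l$. So $k\exp\xi\mapsto\langle\alpha,\xi\rangle$ is a homomorphism $L\to\mathbb R$. It vanishes on $K\cap L$ and on $N\cap L$, and therefore equals $\langle\alpha,h(\cdot)\rangle$.

Second, for $0\ne\xi\in\mathfrak p$, the curve $h(\exp t\xi)$ is unbounded as $t\to\infty$. To see this, choose a regular $\beta\in\mathfrak a_+$ that is orthogonal to no element of the finite set $K\xi\cap\mathfrak a$. By (2), the derivative of $-\langle\beta,h(\exp t\xi)\rangle$ is the value of the function $\langle\cdot,\xi\rangle$ along one of its gradient lines on the compact manifold $O_\beta$. It converges to a critical value. The critical values are the numbers $-\langle\beta,\xi'\rangle$ with $\xi'\in K\xi\cap\mathfrak a$, and these are nonzero.

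Put $f=f_{x,\lambda}$, which is bounded below. Suppose that $\{\xi\in\mathfrak q:f(\exp\xi)\le0\}$ is unbounded. By (F3), $f\le0$ on a ray $K\exp t\xi$ with $0\ne\xi\in\mathfrak q$. All the $f_{x,\lambda_i}$ are bounded below and $f$ is a positive combination of them, so all are bounded on the ray. Taking differences, $\langle\lambda_i-\lambda_j,h(\exp t\xi)\rangle$ is bounded for all $i,j$. The vectors $\lambda_i-\lambda_j$ span the orthogonal complement of $\mathfrak a_0$ in $\mathfrak a$. This contradicts the two facts.

So $f$ attains a minimum on $\exp\mathfrak q$. By (F2), $f$ is invariant under right translation by $\exp\mathfrak a_0$. Hence $f|_L$ attains a minimum, at some $r\in R\cap L$. By (3), $\Phi(rx)-\lambda$ is orthogonal to $\mathfrak l\cap\mathfrak p$.

On the other hand, $rx$ is fixed by $\exp(i\mathfrak a_0)\subset T$. By equivariance, $\Phi(rx)\in\mathfrak l\cap\mathfrak p$. Therefore $\Phi(rx)=\lambda$. ∎

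**Proof of Theorem A(4).** Take $B=T^{\mathbb C}N\supset R$. Choose a countable dense set $\Lambda\subset\Delta$, and put
$$\Omega=\{x\in X_{\rm reg}\cap NX^{\mathfrak a_0}:u_\alpha(x)>-\infty\text{ for all }\alpha\in\Lambda\}.$$
By Proposition 3.3 and Lemma 6.1, $X_{\rm reg}\setminus\Omega$ is a countable union of locally pluripolar sets, and so is locally pluripolar.

Every $\lambda$ in the relative interior of $\Delta$ is interior to a simplex spanning $E$ with vertices in $\Lambda$. By (4), finiteness of $u_\alpha$ is preserved by $N$. So Lemma 6.2 gives $\lambda\in\Phi(Rx)$ for every $x\in\Omega$. ∎

**Proof of Theorem A(5).** By (Q), the set
$$X_\lambda=\{x\in X:(x,-\lambda)\in(X\times O_\lambda)^{ss}\}$$
is open. By the preceding proof it contains $\Omega$. So $X_{\rm reg}\setminus X_\lambda$ is a closed, locally pluripolar subset of a connected manifold. Its complement in $X_{\rm reg}$ is connected and dense, and hence $X_\lambda$ is connected.

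The quotient by $K$ of the zero fibre of $X\times O_\lambda$ is $\Phi^{-1}(\lambda)/K_\lambda$. The continuous map $x\mapsto\pi(x,-\lambda)$ sends $X_\lambda$ onto it, so it is connected. As $K_\lambda$ is connected, so is $\Phi^{-1}(\lambda)$. ∎

## 7. Proof of Theorem B

Say that a Hamiltonian $K$-manifold $M$ has *property (P)* if $\Delta(M)$ is convex and $\psi:M\to\Delta(M)$ is open. By (L1), this is equivalent to saying that $\Delta(M)$ is convex and is a neighbourhood of $\Phi(m)$ in $\Delta_m$ for every $m\in\Phi^{-1}(\mathfrak t_+^*)$.

Connected smooth Kähler $K$-spaces have (P) by Theorem A. Connected manifolds with proper momentum map have (P) by [Sj, Theorem 6.7 and its proof]; see also [Kn, Theorem 4.2]. So $X\times M_0$ has (P) for the group $K\times K$. It remains to pass to the diagonal.

**Lemma 7.1.** *Property (P) is preserved under restriction to a closed connected subgroup $K'\subset K$.*

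*Proof.* Primes refer to $K'$. For $\alpha\in\mathfrak k^*$, let $\chi(\alpha)$ be the pair of dominant representatives of $\alpha$ and of $\alpha|_{\mathfrak k'}$.

The $(K\times K')$-manifold $T^*K\cong K\times\mathfrak k^*$ has the proper momentum map $(k,\alpha)\mapsto(-k\alpha,\alpha|_{\mathfrak k'})$, so it has (P). Apply the linear involution $-w_0$ to the first coordinate, where $w_0$ is the longest Weyl group element. It follows that $\Gamma=\chi(\mathfrak k^*)$ is convex and locally polyhedral, and that $\chi:\mathfrak k^*\to\Gamma$ is open.

The set
$$\Gamma_M=\{(\lambda,\nu)\in\Gamma:\lambda\in\Delta(M)\}$$
is convex and agrees with a polyhedral cone near each of its points. Its second projection is $\Delta'(M)$, which is therefore convex. This projection $\Gamma_M\to\Delta'(M)$ is open, because a linear map on a polyhedral cone is open onto its image.

Let $m\in M$, put $\alpha=\Phi(m)$, and suppose that $\nu=\alpha|_{\mathfrak k'}$ is dominant. Let $\nu_n\to\nu$ in $\Delta'(M)$. Using in turn the openness of the projection, of $\chi$ and of $\psi$, we find:

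- $(\lambda_n,\nu_n)\to\chi(\alpha)$ in $\Gamma_M$;
- $\alpha_n\to\alpha$ with $\chi(\alpha_n)=(\lambda_n,\nu_n)$;
- $m_n\to m$ with $\psi(m_n)=\lambda_n$.

Then $\alpha_n=\Phi(k_nm_n)$ for some $k_n\in K$, and so $\nu_n=\psi'(k_nm_n)$. Along a subsequence $k_n\to k$, and necessarily $k\in K_\alpha$. By (L1), $\nu_n\in\Delta'_{km}$ for large $n$ in this subsequence.

The set $K_\alpha m$ is connected and lies in $\Phi'^{-1}(\nu)$. So $\Delta'_{km}=\Delta'_m$ by (L2). Since the sequence $\nu_n$ was arbitrary, $\Delta'(M)$ is contained in $\Delta'_m$ near $\nu$. The reverse inclusion near $\nu$ is (L1). ∎

Thus $M=X\times M_0$ has (P) for the diagonal action. At an extreme point of $\Delta(M)$ the cone $\Delta_m$ contains no line, so (V) follows from (L3).

The cones $\Delta_m$ are exactly the tangent cones of the convex set $\Delta(M)$ at its points. They are closed, and a closed convex set is the intersection of its tangent cones. Hence $\Delta(M)=\bigcap_m\Delta_m$ if and only if $\Delta(M)$ is closed. ∎
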